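\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T_L}
\newcommand\E{\mathbb E}
\newcommand\md{\,\mathrm d}
\newcommand\Divv{\mathrm{div}_v}
\newcommand\eps{\varepsilon}
\newcommand\jv{\langle v\rangle}
\newcommand\jR{\langle R\rangle}
\newcommand\sd{\mathsf d}
\newcommand\sg{\mathsf g}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\bD{\mathbf D}
\newcommand\bG{\mathbf G}
\newcommand\bO{\mathbf O}

\begin{document}

\title{The sharp phase transition for a spatially inhomogeneous kinetic equation in swarming}
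\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic equation for swarming with local alignment, self-propulsion, friction and noise in a periodic box. Its homogeneous version has an order-disorder transition at a critical diffusion $\sigma_0$, but transport destroys the monotonicity of the free energy. For self-propulsion rates below a constant depending only on the dimension, we prove that $\sigma_0$ is the exact threshold of the full dynamics, for data of any size and in boxes of any size. If $\sigma\ge\sigma_0$, every solution converges to the disordered state. If $\sigma<\sigma_0$, the long time local order of every solution is $O(\sqrt{\sigma_0-\sigma})$ uniformly in the box, so the transition is continuous. In boxes of side $O((\sigma_0-\sigma)^{-1/2})$ every solution converges exponentially to a homogeneous equilibrium, which is a flock for an open and dense set of smooth data. The main tool is a nonlinear Korn inequality for the square root of the particle density, with constants independent of the box.
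\end{abstract}

\section{Introduction}

The subject of this paper is the onset of collective motion among self-propelled individuals which align with their neighbours in the presence of noise. We use the kinetic model of Barbaro, Ca\~nizo, Carrillo and Degond \cite{BCCD} and of Bostan and Carrillo \cite{BC}. Let $d\ge2$ and let $\T=(\R/L\mathbb Z)^d$ carry its normalized Lebesgue measure. The particle density $f(t,x,v)$ has unit mass on $\T\times\R^d$ and solves
\begin{equation}\label{kin}
\partial_tf+v\cdot\nabla_xf=\Divv\{\sigma\nabla_vf+f(v-u)+f\nabla V\},\qquad
\rho=\int f\md v,\quad \rho u=\int vf\md v .
\end{equation}
We take the usual quartic potential and choose the cruise speed as unit of velocity:
\[
V(v)=\alpha\Big(\frac{|v|^4}4-\frac{|v|^2}2\Big),\qquad 0<\alpha\le\frac12 .
\]
Thus $\alpha$ is the ratio of the self-propulsion rate to the alignment rate. The fluid scaling of \cite{BC} corresponds to $L\to\infty$. As in \cite{BC}, for $c\in\R^d$ we put
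\[
\Phi_c(v)=\frac{|v-c|^2}2+V(v),\qquad Z(\sigma,|c|)=\int e^{-\Phi_c/\sigma}\md v,\qquad M_c=\frac{e^{-\Phi_c/\sigma}}{Z(\sigma,|c|)} .
\]
The homogeneous equilibria are the $M_c$ for which $c$ is a critical point of $\Psi(c)=-\sigma\log Z(\sigma,|c|)$. There is a critical diffusion $\sigma_0=\sigma_0(\alpha,d)$ with the following property \cite{Tu,BCCD,Li}. For $\sigma\ge\sigma_0$ the only equilibrium is the disordered state $M_0$. For $\sigma<\sigma_0$ there are also the flocks $M_{l(\sigma)\Omega}$, with $l(\sigma)>0$ and $\Omega\in\mathbb S^{d-1}$. See \cite{FL,DFL} for the analogous theory with velocities on the sphere.

This picture, on which the fluid models of \cite{BC} are built, ignores the space variable, and in related models it is misleading. In the Vicsek model, travelling bands carry order beyond the homogeneous threshold and make the transition discontinuous \cite{GC,BDG}. When the alignment rate does not depend on the density, as in \eqref{kin}, formal closures predict a continuous transition \cite{PNBCG}. We ask whether $\sigma_0$ is the true threshold of \eqref{kin}, and whether the transition is continuous.

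The rigorous results we know on inhomogeneous transitions concern velocities on the sphere, and they need data close to equilibrium or dominant transport. Bouin and Frouvelle \cite{BF} prove the stability of the disordered state under small perturbations, up to the threshold. Merino-Aceituno, Schmeiser and Winter \cite{MSW} prove local stability across the bifurcation for a BGK model in a small box. The closest work is that of Gu and He \cite{GH}. For a planar model with a smooth kernel they prove convergence to the set of homogeneous equilibria, when noise and alignment are small compared with transport, in terms of the kernel and of the datum. For Cucker-Smale type equations, see \cite{KMT} for weak solutions with local alignment. Without self-propulsion there is no transition, and relaxation is proved in \cite{Ch} near a Maxwellian and in \cite{Sh} for large data and nonlocal alignment.

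A \emph{weak solution} of \eqref{kin} is a narrowly continuous curve of probability measures which solves \eqref{kin} in the sense of distributions and whose velocity moments are locally bounded on $[0,\infty)$. Here $u$ is the conditional mean of $v$ given $x$. Weak solutions exist for all data with finite moments, see Proposition \ref{Reg}. We write $\cS$ for the Schwartz space on $\T\times\R^d$ and $\cP\subset\cS$ for the set of positive probability densities.

\begin{thm}\label{Main1}
There are $\alpha_0>0$ and $C_0$, depending only on $d$, such that the following holds for every $\alpha\in(0,\alpha_0]$, every $L>0$ and every weak solution of \eqref{kin}.
\begin{enumerate}
\item If $\sigma\ge\sigma_0$, then $f(t)\to M_0$ in $\cS$ as $t\to\infty$. The convergence is exponential if $\sigma>\sigma_0$.
\item If $0<\sigma<\sigma_0$, then
\[
\limsup_{t\to\infty}\frac1t\int_0^t\!\!\int_{\T}\rho|u|^4\md x\md s\le C_0(\sigma_0-\sigma)^2 .
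\]
\end{enumerate}
\end{thm}

Since flocks exist for $\sigma<\sigma_0$, the disordered state attracts all solutions if and only if $\sigma\ge\sigma_0$. The flocks also show that the exponent in the second statement is optimal, see Section \ref{Ex}. On the ordered side we determine the dynamics in boxes whose side is at most of order $(\sigma_0-\sigma)^{-1/2}$.

\begin{thm}\label{Main2}
For all $\Lambda,\sigma_*>0$ there is $\alpha_1=\alpha_1(d,\Lambda,\sigma_*)>0$ such that the following holds when
\[
0<\alpha\le\alpha_1,\qquad\sigma_*\le\sigma<\sigma_0,\qquad L^2(\sigma_0-\sigma)\le\Lambda .
\]
\begin{enumerate}
\item Every weak solution converges exponentially in $\cS$, either to $M_0$ or to a single flock $M_{l(\sigma)\Omega}$.
\item The data leading to a flock form an open and dense subset of $\cP$. On any segment of $\cP$ containing one such datum, all but finitely many points lead to a flock.
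\end{enumerate}
\end{thm}

\begin{remark}
We comment on the hypotheses.
\begin{itemize}
\item No smallness, symmetry or absence of vacuum is required of the weak solutions. As $\Lambda$ and $\sigma_*$ are arbitrary, the two theorems cover any given box and any given diffusion, provided $\alpha$ is small enough.
\item The smallness of $\alpha$ is essential in our proof, and we do not estimate $\alpha_0$. Strong self-propulsion remains open.
\item For $\sigma<\sigma_0$ and boxes much larger than those of Theorem \ref{Main2}, we expect inhomogeneous steady states, and we prove only the bound in Theorem \ref{Main1}.
\item The results concern the deterministic kinetic equation. Fluctuations of a particle system may change the order of the transition \cite{Ma}.
\end{itemize}
\end{remark}

Let us explain the difficulty. With $r=\sigma\nabla_v\log(f/M_u)$ and $T=\partial_t+v\cdot\nabla_x$, equation \eqref{kin} reads $Tf=\Divv(fr)$. Put $D=\iint f|r|^2$ and $\bar u=\int\rho u\md x$. The free energy satisfies
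\begin{equation}\label{noH}
\frac{\mathrm d}{\mathrm dt}\iint(\sigma f\log f+\Phi_{\bar u}f)=-D-\iint f\,(u-\bar u)\cdot\nabla V .
\end{equation}
The last term vanishes for homogeneous solutions and has no sign in general. It is linear in the departure from local equilibrium, whereas $D$ is quadratic, so $D$ does not absorb it at a fixed time, however small $\alpha$ is. A Poincar\'e inequality in $x$ would cost a power of $L$.

We proceed in two steps. First we show that, after integration in time, $D$ controls the oscillations of $\sqrt f$ at unit scale, up to a small multiple of $\int\rho|u|^4$. The constants depend neither on $L$ nor on bounds for $\rho$. This plays the role of Korn's inequality in the work of Desvillettes and Villani \cite{DV}. Square roots of densities are a familiar tool in fluid limits \cite{GSR}, and our Fourier estimate is of the type found in \cite{Bo}. The new points are a comparison argument which removes the nonlinear term from the equation of $\sqrt f$, and the use of a reverse inequality for differences of two local equilibria. Second, using a generalized collision invariant \cite{DM,BC}, we write the dangerous part of \eqref{noH} as the product of $u-\bar u$ with a space-time divergence. It then involves only oscillations at a fixed scale.

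Section \ref{Equi} collects the properties of the equilibria, and Section \ref{Cauchy} shows that weak solutions are smooth. The Korn inequality is proved in Section \ref{Korn} and the free energy inequality in Section \ref{Free}. Theorems \ref{Main1} and \ref{Main2} are proved in Section \ref{Proofs}, and Section \ref{Ex} gives some examples.

\section{The critical diffusion: properties of the equilibria}\label{Equi}

We write $\E_c\varphi=\int\varphi M_c\md v$ and $\jv=(1+|v|^2)^{1/2}$. Since $\alpha\le1/2$, we have $\nabla^2\Phi_c\ge I_d/2$ and $|\nabla\Phi_0|\ge|v|/2$. By the Bakry-\'Emery criterion \cite{BGL}, the measures $M_c$ satisfy
\[
\E_c\varphi^2-(\E_c\varphi)^2\le2\sigma\,\E_c|\nabla\varphi|^2,\qquad
H(g|M_c):=\int g\log\frac g{M_c}\le\sigma\int g\Big|\nabla\log\frac g{M_c}\Big|^2
\]
for all functions $\varphi$ and probability densities $g$. The next statement is essentially known \cite{BCCD,Li}. We include a proof because we need the strict monotonicity.

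\begin{pro}\label{Crit}
We have $\nabla\Psi(c)=c-\E_cv=(1-\gamma(\sigma,|c|))c$, where $\partial_l\gamma(\sigma,l)<0$ for $l>0$. The function $\gamma_0(\sigma)=\gamma(\sigma,0)$ is strictly decreasing and equals $1$ at a unique point $\sigma_0$. For $\sigma\ge\sigma_0$, the origin is the only critical point of $\Psi$. For $\sigma<\sigma_0$, it is a local maximum, and the other critical points form a sphere $|c|=l(\sigma)$ of radially nondegenerate minima.
\end{pro}

\begin{proof}
The function $c\mapsto\log\int e^{(c\cdot v-\Phi_0)/\sigma}\md v$ is radial. At $c=le_1$, its second derivative along $e_2$ is therefore its first derivative along $e_1$ divided by $l$. Hence $\gamma=\sigma^{-1}\E_{le_1}v_2^2$ and $\partial_l\gamma=\sigma^{-2}\mathrm{Cov}(v_2^2,v_1)$.

Given $|v_1|=s$, the variables $v_1$ and $v'=(v_2,\dots,v_d)$ are independent. The conditional mean of $v_1$ is $s\tanh(ls/\sigma)$, which is strictly increasing in $s$. The conditional mean of $|v'|^2$ is strictly decreasing, because its derivative in $s^2$ is $-\alpha/2\sigma$ times a variance. So the covariance is negative.

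After the substitution $v=\sqrt\sigma w$, $d\gamma_0$ is the mean of $|w|^2$ for the weight $\exp(-(1-\alpha)|w|^2/2-\alpha\sigma|w|^4/4)$. Since $|w|^2$ and $|w|^4$ are positively correlated, $\gamma_0$ decreases strictly from $1/(1-\alpha)$ to $0$. Finally $Z\to0$ as $l\to\infty$, so $\gamma<1$ for large $l$.
\end{proof}

From now on we fix $0<\sigma_*\le1/(2d+4)$. In this section and in Sections \ref{Korn} and \ref{Free} we assume $\sigma\in[\sigma_*,1]$. In these sections, constants and smallness conditions on $\alpha$ may depend on $d$ and $\sigma_*$, but \emph{never on $L$ or on the solution}, and constants do not depend on $\alpha$.

Let $\|\cdot\|$ be the norm of $L^2(\md v)$. For a given $R\ge0$ we define
\[
a_c=\nabla_v+\frac{\nabla\Phi_c}{2\sigma},\qquad
\|p\|_+^2=\|p\|^2+\|\nabla_vp\|^2+\jR^{-2}\|p\nabla\Phi_0\|^2 ,
\]
and we denote by $\|\cdot\|_-$ the dual norm of $\|\cdot\|_+$. Notice that $a_c\sqrt{M_c}=0$, and that $\sigma a_c^*a_c$ is the Schr\"odinger operator used in \cite{BC}.

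\begin{lemma}\label{Small}
Let $R\ge0$ and let $\alpha$ be small, depending on $R$. The following statements hold for $|c|,|c'|\le R$, with constants independent of $R$.
\begin{enumerate}
\item We have $\sigma_0=\frac1{d+2}+O(\alpha)$, $\gamma_0-1\le\alpha\min\{1,C(\sigma_0-\sigma)_+\}$, $\gamma(\sigma,5)<1$, and $|\nabla\Psi|\le C\alpha$ on the ball of radius $5$. Moreover
\begin{equation}\label{mono}
(c'-c)\cdot(\nabla\Psi(c')-\nabla\Psi(c))\ge\Big(1-\gamma_0+\frac\alpha{12}(|c|^2+|c'|^2)\Big)|c'-c|^2 .
\end{equation}
\item For all functions $p$ and probability densities $g$,
\begin{gather}
\|p\|_+\le C(\|p\|+\|a_cp\|),\qquad\|a_cp\|+\|vp\|\le C\jR\|p\|_+,\label{coer}\\
\|\sqrt g-\sqrt{M_c}\|_+\le C\|a_c\sqrt g\| .\label{hell}
\end{gather}
\item For $s,s'\ge0$, the function $q=s\sqrt{M_c}-s'\sqrt{M_{c'}}$ satisfies
\begin{equation}\label{rev}
\|q\|_+^2\le C\big[(s-s')^2+ss'\min\{1,|c-c'|^2\}\big]\le C'\|q\|^2 .
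\end{equation}
\end{enumerate}
If $R=0$, then \eqref{coer}--\eqref{rev} hold for all $\sigma>0$ and $\alpha\le1/2$, with constants depending on $\sigma$ and $\alpha$.
\end{lemma}

\begin{proof}
1. The function $\Psi$ is smooth in $(\alpha,\sigma,c)$ up to $\alpha=0$, where $M_c$ is a Gaussian. Since $\partial_\alpha\Psi=\E_c(|v|^4/4-|v|^2/2)$, we have
\begin{equation}\label{exp}
\Psi(c)-\Psi(0)=\alpha\Big(\frac{|c|^4}4+((d+2)\sigma-1)\frac{|c|^2}2\Big)+O(\alpha^2),
\end{equation}
with all derivatives in $(\sigma,c)$, locally uniformly. This gives the first four claims. As $\Psi$ is even, it also gives $\nabla^2\Psi(c)-\nabla^2\Psi(0)\ge(\alpha-O(\alpha^2))|c|^2I_d\ge\frac\alpha2|c|^2I_d$. We integrate along the segment from $c$ to $c'$, on which the mean of $|\cdot|^2$ is at least $(|c|^2+|c'|^2)/6$.

2. An integration by parts gives
\[
\|a_cp\|^2=\|\nabla p\|^2+\frac{\|p\nabla\Phi_c\|^2}{4\sigma^2}-\frac1{2\sigma}\int p^2\Delta\Phi_0 .
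\]
Since $\nabla\Phi_c=\nabla\Phi_0-c$, we have $\Delta\Phi_0\le d+8(d+2)\alpha(|\nabla\Phi_c|^2+R^2)$, and \eqref{coer} follows. With $\beta=\int\sqrt{gM_c}\in[0,1]$, the Poincar\'e inequality gives $\|\sqrt g-\sqrt{M_c}\|^2=2(1-\beta)\le2(1-\beta^2)\le4\sigma\|a_c\sqrt g\|^2$. Together with \eqref{coer}, this proves \eqref{hell}.

3. For $\alpha=0$ we have $\|\sqrt{M_c}\|_++\|\nabla_c\sqrt{M_c}\|_+\le C$ and $\|\sqrt{M_c}-\sqrt{M_{c'}}\|^2=2-2e^{-|c-c'|^2/8\sigma}$. As $\alpha\to0$, the map $c\mapsto\sqrt{M_c}$ converges in $C^1$ from the ball of radius $R$ to the Schwartz space. So for small $\alpha$ both norms of $\sqrt{M_c}-\sqrt{M_{c'}}$ are comparable to $\min\{1,|c-c'|\}$. For the first inequality, assume $s'\le s$ and write $q=(s-s')\sqrt{M_c}+s'(\sqrt{M_c}-\sqrt{M_{c'}})$. For the second, use $\|q\|^2=(s-s')^2+ss'\|\sqrt{M_c}-\sqrt{M_{c'}}\|^2$.

When $R=0$, inequality \eqref{rev} is trivial, and \eqref{coer} only needs $\Delta\Phi_0=o(|\nabla\Phi_0|^2)$ at infinity.
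\end{proof}

The next lemma compares the momentum with the vector field $F$ of \cite{BC}, taken at $u=0$.

\begin{lemma}\label{GCI}
For small $\alpha$ we can write $v=\kappa F(v)+\zeta(v)$, with $\kappa\in[\frac12,2]$ and smooth odd vector fields $F,\zeta$, in such a way that
\[
-\sigma\Delta F+(\nabla\Phi_0\cdot\nabla)F=v,\qquad\E_0(v\otimes\zeta)=0,\qquad
\frac{|\zeta|}{\jv}+|\nabla\zeta|\le C\min\{1,\alpha\jv^2\} .
\]
Put $v_0=1$ and $y_j(c)=\E_c(v_j\zeta)$ for $0\le j\le d$. Then $y_j(0)=0$ and
\begin{equation}\label{yj}
|y_j(c')-y_j(c)|\le C_R\,\alpha(|c|+|c'|)|c'-c|,\qquad|c|,|c'|\le R .
\end{equation}
\end{lemma}

\begin{proof}
Let $W_t$ solve $\mathrm dW=-\nabla\Phi_0(W)\md t+\sqrt{2\sigma}\md B$ with $W_0=v$, and let $\mathrm E$ denote the expectation. The matrix $J_t=\partial W_t/\partial v$ solves $J'=-J-\nabla^2V(W)J$. So $|J_t|\le e^{-t/2}$ and
\[
\mathrm E|J_t-e^{-t}I_d|\le\int_0^te^{-(t-s)}e^{-s/2}\,\mathrm E|\nabla^2V(W_s)|\md s\le C\alpha\jv^2e^{-t/2}.
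\]
Since $\mathrm EW_t=0$ for $v=0$, the integral $F(v)=\int_0^\infty\mathrm EW_t\md t$ converges. It solves the elliptic equation, commutes with orthogonal maps, and satisfies $|\nabla F-I_d|\le C\min\{1,\alpha\jv^2\}$. We take $\kappa=\E_0|v|^2/\E_0(v\cdot F)=1+O(\alpha)$.

Parity and the identity $\E_0(v\otimes\zeta)=0$ give $y_j(0)=0$ and $\nabla y_j(0)=0$. The second derivatives of $y_j$ are $O(\alpha)$ on bounded sets, whence \eqref{yj}.
\end{proof}

\section{Regularity of the weak solutions}\label{Cauchy}

This section justifies the later computations and provides compactness. Here $\sigma>0$ and $\alpha\in(0,1/2]$ are arbitrary. The constants $C$ (large) and $\nu$ (small) may depend on $\sigma,\alpha,L$.

\begin{pro}\label{Reg}
Every probability measure $f_0$ with finite moments is the initial datum of a weak solution. Every weak solution is smooth and positive for $t>0$. For $t\ge1$ it stays in a bounded subset of $\cS$ and satisfies $\rho\ge\nu$, and these bounds do not depend on the solution. If $f_0\in\cP$, then $f\in C([0,\infty);\cS)$.
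\end{pro}

\begin{proof}
\emph{1. Moments.} For convex $\varphi$, Jensen's inequality gives
\begin{equation}\label{jensen}
\iint\varphi(u)f\le\iint\varphi(v)f,
\end{equation}
and therefore $\iint f\nabla\varphi(v)\cdot(u-v)\le0$. Hence, for $k\ge2$, the moments $m_k=\iint\jv^kf$ satisfy $m_k'\le Ck^2m_{k-2}-\frac{\alpha k}2m_{k+2}$. By H\"older's inequality, $N=m_k^{2/k}$ satisfies $N'\le Ck-\alpha N^2$, so that $N\le1/(\alpha t)+C\sqrt k$. Thus all Gaussian moments are bounded for $t\ge t_0>0$, independently of the solution.

\emph{2. H\"older continuity.} Let $\cK=T-\sigma\Delta_v$ and $A=u-\nabla\Phi_0$, so that $\cK f=-\Divv(Af)$. The semigroup of $\cK$ is $S(t)g=\Gamma_t*[g(x-tv,v)]$, where $\Gamma_t$ is a Gaussian of width $t^{3/2}$ in $x$ and $t^{1/2}$ in $v$. The operator $S(t)\nabla_v$ has the same form, with kernel $(\nabla_v+t\nabla_x)\Gamma_t$. By Young's inequality and interpolation, for $t\le1$ the norms of $S(t)$ and of $t^{1/2}S(t)\nabla_v$ are bounded by
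\begin{equation}\label{kolm}
\begin{gathered}
Ct^{-2d(1/p-1/q)}\ \text{ from }L^p\text{ to }L^q\ (p\le q),\qquad Ct^{-3/8-2d/p}\ \text{ from }L^p\text{ to }C^{1/4},\\
Ct^{-3/8}\ \text{ from }C^s\text{ to }C^{s+1/4}\text{ and from }L^2\text{ to }H^{1/4}.
\end{gathered}
\end{equation}
Here $C^s$ is the H\"older-Zygmund space, and finite measures are allowed when $p=1$.

By Step 1 and \eqref{jensen}, $\iint|A|^{20d}f$ is bounded. So a bound for $f$ in $L^q$ gives a bound for $Af$ in some $L^p$ with $1/q\le1/p\le1/q+1/(20d)$. Duhamel's formula then bounds $f$ at later times in $L^{q'}$, where $1/q'=(1/q-1/(8d))_+$. Starting from $q=1$, we reach $L^\infty$ in $8d$ steps. One more step, with $p=20d$, gives a bound in $C^{1/4}$. It implies
\[
f(t,x,v)^{8d+1}\le C\iint_{|v'-v|\le1}f(t,x',v')\md v'\md x',\qquad f(t,x,v)^{4d+1}\le C\rho(t,x).
\]
In particular $f$ is continuous, and $f\le Ce^{-2|v|^2}$ for $t\ge t_0$. Jensen's inequality now gives $e^{|u|^2}\le C/\rho$. So, for a constant $B\ge e\sup f$,
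\begin{equation}\label{ulog}
|u(t,x)|^2\le C\log\frac B{f(t,x,v)}\qquad\text{whenever }f(t,x,v)>0,\ t\ge t_0 .
\end{equation}

\emph{3. Positivity.} Let $t\ge2t_0$ and $0<\tau\le\min\{1,t_0\}$. By Step 2, $f(t-\tau)\ge\nu$ on a ball of radius $\nu$ around some point $(x_0,v_0)$ with $|v_0|\le C$. Given $(x_1,v_1)$, take a cubic path $\xi$ such that $(\xi,\xi')$ goes from $(x_0,v_0)$ to $(x_1,v_1)$ on $[t-\tau,t]$. Let a tilde denote evaluation at $(s,x+\xi(s),v+\xi'(s))$. For $0<\eps\le B/e$ put
\[
w=\log\frac B{\tilde f+\eps}\le W:=\log\frac B\eps,\qquad b=\frac{(\tilde A-\xi'')\tilde f}{\tilde f+\eps}.
\]
Then $\cK(\tilde f+\eps)=-\Divv(b(\tilde f+\eps))$, and hence
\[
\cK w\le\Divv b+\frac{|b|^2}{4\sigma}.
\]
To justify the chain rule, mollify at scale $\delta$ in $(t,x)$ and $\delta^2$ in $v$. The commutator with the transport is $O(\delta)$, and $Af$ is bounded by \eqref{ulog}, so the inequality passes to the limit.

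By \eqref{ulog}, $|b|^2\le CW+C'\jv^6$. Here $C'$ may depend on $\tau$ and on a bound for $|v_1|$, while $C$ does not, and neither depends on $\eps$. The kernel of $S(\tau)$ at the origin gives mass at most $C\tau$ to the complement of the ball of radius $\nu$. So Duhamel's formula gives
\[
w(t,0,0)\le C'+C\tau W+C\sqrt{\tau W}\le C'+C\tau W .
\]
Fix $\tau$ with $C\tau\le1/2$. We obtain $f(t,x_1,v_1)+\eps\ge\nu'\sqrt\eps$, with $\nu'>0$ independent of $\eps$. A small $\eps$ gives a positive lower bound for $f$, uniform for $t\ge2t_0$ and bounded $v_1$. In particular $\rho\ge\nu$.

\emph{4. Smoothness.} Suppose that $f$ is bounded in $C^s$, with $s\ge1/4$. By interpolation with its decay in $v$, each $\jv^kf$ is bounded in $C^{s-1/8}$. The same is then true of $\rho$, $u$ and $Af$, and \eqref{kolm} bounds $f$ in $C^{s+1/8}$ at later times. This gives the bounds in $\cS$, and the equation gives the time derivatives.

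If $f_0\in\cP$, all moments are bounded up to $t=0$, and Duhamel's formula can be started from $t=0$. This gives H\"older continuity and rapid decay up to $t=0$. So $\rho$ stays positive near $t=0$, and the iteration applies there too.

\emph{5. Existence.} Replace $u$ by $u_\delta=\eta_\delta*\big(\eta_\delta*(\rho u)/(\delta+\eta_\delta*\rho)\big)$, where $\eta_\delta$ is an even mollifier in $x$ with compact support. This field is Lipschitz in $x$ and, on sets with bounded second moment, Lipschitz in $f$ for the Wasserstein distance. Since $\nabla\Phi_0$ is monotone, the usual contraction argument for McKean-Vlasov equations gives a solution $f_\delta$.

Applying Jensen's inequality twice, we see that $u_\delta$ satisfies \eqref{jensen} whenever $\varphi$ is minimal at $0$. So $f_\delta$ is global, and it obeys the moment, H\"older and Gaussian bounds uniformly in $\delta$. A subsequence converges locally uniformly for $t>0$, and $u_\delta\to u$ on $\{\rho>0\}$. The bound $\iint_E|u_\delta|f_\delta\le C(\iint_Ef_\delta)^{1/2}$ for all sets $E$ then gives $u_\delta f_\delta\to uf$ in $L^1$. The limit is a weak solution with datum $f_0$.
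\end{proof}

A nonnegative function satisfies $|\nabla_vf|^2\le Cf\|f\|_{C^2(B(v,1))}$. Hence $D$ is also bounded for $t\ge1$, independently of the solution.

\section{A kinetic Korn inequality}\label{Korn}

For functions of $(x,v)$, the norms $\|\cdot\|$ and $\|\cdot\|_\pm$ now include the $L^2$ norm in $x$. Let $\phi=\sqrt f$, let $\bar\phi$ be its mean in $x$, and let $\hat\phi(t,k,v)$, $k\in\frac{2\pi}L\mathbb Z^d$, be its Fourier coefficients. With $\mu(k)=\min\{1,|k|\}$ we put
\[
K(t)=\sum_k\mu(k)^2\|\hat\phi(t,k)\|^2,\qquad P(t)=\|\phi-\bar\phi\|^2+\int\rho|u-\bar u|^2\md x .
\]
Thus $K$ measures the oscillations at unit scale, and $P$ those across the box. We denote by $u_R$ the projection of $u$ on the closed ball of radius $R$, and we set
\[
\phi_R=\sqrt{\rho M_{u_R}},\qquad e_R(t)=D+\int\rho|u-u_R|^2\md x .
\]
For $h\in\R^{1+d}$, $g^h$ is the translate of $g$ by $h$ in $(t,x)$, and $\delta_hg=g^h-g$. Given $\ell\ge1$ and $I=[t_1,t_2]$ with $t_1\ge\ell+2$, we write $I'$ and $I^+$ for the neighbourhoods of $I$ of radii $\ell$ and $\ell+1$, and $E_R=\int_{I^+}e_R\md t$. In the next two lemmas $\alpha$ is small, depending on $R$, and $C$ does not depend on $R$.

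\begin{lemma}\label{Comp}
There is a function $\psi$ on $I^+\times\T\times\R^d$ such that
\[
\int_{I^+}\big(\|\psi-\phi\|_+^2+\|\psi-\phi_R\|_+^2\big)\md t\le CE_R,\qquad
\int_{I^+}\|T\psi\|_-^2\md t\le C\jR^2E_R .
\]
\end{lemma}

\begin{proof}
Let $a=a_{u_R(t,x)}$. Then $2\sigma a\phi=(r+u-u_R)\phi$, so $\|a\phi\|^2\le Ce_R$. By \eqref{hell},
\begin{equation}\label{loc}
\|\phi-\phi_R\|_+^2\le Ce_R .
\end{equation}
Dividing \eqref{kin} by $2\phi$, we find
\[
\mathcal L\phi=N,\qquad\mathcal L=T+(u-u_R)\cdot\nabla_v+\sigma a^*a,\qquad N=\sigma\frac{|a\phi|^2}\phi\ge0 .
\]
The dissipation gives no $L^2$ bound for $N$. It does give $\iint N\phi\le Ce_R$, and by positivity this is enough.

Let $\psi$ solve the linear equation $(\mathcal L+1)\psi=\phi$, with $\psi=\phi$ at the left endpoint of $I^+$. The field $u-u_R$ is bounded and independent of $v$, and $\sigma a^*a+1$ is coercive by \eqref{coer}. So Lions' theorem gives a solution with $\int(\|\psi\|_+^2+\|T\psi\|_-^2)\md t<\infty$, and the usual energy identities hold in this class, as in \cite[Appendix A]{De}. Testing with the negative part of $\psi$ shows that $\psi\ge0$.

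The difference $w=\phi-\psi$ solves $(\mathcal L+1)w=N$ and vanishes initially. We test this equation with the negative part of $w$, and then with $w$. In both cases we insert a cutoff $\chi(v/n)^2$, on whose support $N$ is bounded. The commutators vanish as $n\to\infty$, because $\int\|w\|_+^2\md t<\infty$. The first test gives $w\ge0$, hence $0\le w\le\phi$. The second gives
\[
\int_{I^+}(\|w\|^2+\sigma\|aw\|^2)\md t\le\int_{I^+}\!\iint Nw\le\int_{I^+}\!\iint N\phi\le CE_R .
\]
The first claim follows from \eqref{coer} and \eqref{loc}. For the second, write
\[
T\psi=w-\Divv\big((u-u_R)\psi\big)-\sigma a^*(a\phi-aw).
\]
We have $0\le\psi\le\phi$, and $\|a^*g\|_-\le C\jR\|g\|$ by \eqref{coer}.
\end{proof}

\begin{lemma}\label{Space}
We have $\displaystyle\int_{I'}K\md t\le C\jR^2E_R+C\int_{I^+\setminus I}P\md t$.
\end{lemma}

\begin{proof}
By \eqref{rev}, every spatial shift $h$ satisfies $\|\delta_h\phi_R\|_+\le C\|\delta_h\phi_R\|$. Hence
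\[
\|\delta_h\psi\|_+^2\le C\|\delta_h\psi\|^2+C\|\psi-\phi_R\|_+^2 .
\]
We average over a standard Gaussian vector $h\in\R^d$. The mean of $|e^{ik\cdot h}-1|^2$ is $2-2e^{-|k|^2/2}$, which is comparable to $\mu(k)^2$.

Let $\theta(t)$ be a cutoff supported in $I^+$ and equal to $1$ on $I'$, with $0\le\theta\le1$ and $|\theta'|\le2$. Let $\Xi(\omega,k,v)$ be the unitary Fourier transform of $\theta\psi$ in $(t,x)$. Plancherel's formula and Lemma \ref{Comp} give
\begin{equation}\label{back}
\sum_k\int\mu^2\|\Xi\|_+^2\md\omega\le C_1\sum_k\int\mu^2\|\Xi\|^2\md\omega+CE_R .
\end{equation}

The transport operator gives an inequality in the opposite direction. We have $i(\omega+k\cdot v)\Xi=\Upsilon$, where $\Upsilon$ is the transform of $\theta T\psi+\theta'\psi$. For $k\ne0$ and $0<\lambda<1$, put $\tau=(\omega+k\cdot v)/|k|$, so that $|\nabla_v\tau|=1$. The one-dimensional Sobolev inequality in the direction of $k$ gives
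\[
\int\frac{\lambda^2}{\lambda^2+\tau^2}|\Xi|^2\md v\le\pi\lambda\|\Xi\|_+^2 .
\]
Testing the equation with $\tau\overline\Xi/(\lambda^2+\tau^2)$ gives
\[
\int\frac{\tau^2}{\lambda^2+\tau^2}|\Xi|^2\md v\le\frac C{\lambda^2|k|}\|\Upsilon\|_-\|\Xi\|_+ .
\]
Since $\mu\le|k|$, these two bounds yield $\mu^2\|\Xi\|^2\le4\lambda\mu^2\|\Xi\|_+^2+C_\lambda\|\Upsilon\|_-^2$. We sum over $k\ne0$, integrate in $\omega$, and use \eqref{back} with $8\lambda C_1\le1$. The result is
\[
\sum_k\int\mu^2\|\Xi\|^2\md\omega\le C\jR^2E_R+C\int\theta'^2\|\psi-\bar\psi\|^2\md t .
\]
By Lemma \ref{Comp} we may replace $\psi$ by $\phi$ on both sides.
\end{proof}

\begin{pro}\label{KornPro}
Let $R_0\ge1$, $\ell\ge1$ and $\eps>0$. There is a constant $C_\eps$ such that, for small $\alpha$,
\begin{multline*}
\frac1{1+L^2}\int_IP\md t+\sup_{|h|\le\ell}\int_I\!\int\big\{(\delta_h\sqrt\rho)^2+\rho|\delta_hu_{R_0}|^2\big\}\md x\md t\\
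\le C_\eps\int_{I^+}D\md t+\eps\int_{I^+}\!\int_{|u|>R_0}\rho|u|^4\md x\md t+C_\eps\int_{I^+\setminus I}P\md t .
\end{multline*}
The constant $C_\eps$ and the bound on $\alpha$ depend only on $d,\sigma_*,R_0,\ell,\eps$.
\end{pro}

\begin{proof}
Let $R\ge R_0$. We first show that the left-hand side is at most
\begin{equation}\label{lhs}
C R^2\Big(E_R+\int_{I'}K\md t\Big),
\end{equation}
where $C$ depends on $R_0$ and $\ell$ but not on $R$. By \eqref{rev} and the inequality $s^2\le(s-s')^2+2ss'$, every shift $h$ satisfies
\begin{equation}\label{conv}
\int\big\{(\delta_h\sqrt\rho)^2+\rho\min\{1,|\delta_hu_R|^2\}\big\}\md x\le C\|\delta_h\phi_R\|^2 .
\end{equation}
We average this over all spatial shifts in $\T$. Since $\bar u$ minimizes $m\mapsto\int\rho|u-m|^2$, we obtain with \eqref{loc}
\[
\int\rho|u-\bar u|^2\le\iint\rho(x)|u(x)-u_R(x')|^2\md x\md x'\le CR^2\big(e_R+\|\phi-\bar\phi\|^2\big).
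\]
As $\|\phi-\bar\phi\|^2\le(1+L^2)K$, the first term of the left-hand side is bounded by \eqref{lhs}.

For the second term, notice that $|\delta_hu_{R_0}|\le2R_0\min\{1,|\delta_hu_R|\}$. Moreover \eqref{rev} and the inequality $\|q\|^2\le\|q\|_-\|q\|_+$ give $\|\delta_h\phi_R\|\le C\|\delta_h\phi_R\|_-$. By \eqref{conv} and Lemma \ref{Comp}, it is therefore enough to bound $\int_I\|\delta_h\psi\|_-^2\md t$. The modes $|k|>1$ contribute at most $C(E_R+\int_{I'}K)$. The part $\psi_\flat$ with $|k|\le1$ satisfies $\partial_t\psi_\flat=(T\psi)_\flat-v\cdot\nabla_x\psi_\flat$, and so
\[
\|\nabla_{t,x}\psi_\flat\|_-^2\le C\|T\psi\|_-^2+CR^2(K+\|\psi-\phi\|^2).
\]
Integrating along the shift completes the proof of \eqref{lhs}.

It remains to choose $R$. Summing over $R=2R_0,4R_0,\dots,2^nR_0$, we have
\[
\sum_RR^2|u-u_R|^2\le2|u|^4\mathbf 1_{|u|>R_0}.
\]
So one of these $n$ values satisfies
\begin{equation}\label{pig}
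R^2E_R\le4^nR_0^2\int_{I^+}D\md t+\frac2n\int_{I^+}\!\int_{|u|>R_0}\rho|u|^4\md x\md t .
\end{equation}
We use this value in \eqref{lhs}, with $n$ so large that $2C/n\le\eps/2$. The factor in front of $\int_{I'}K$ is then at most $C4^nR_0^2$. We estimate $\int_{I'}K$ by Lemma \ref{Space}, with a second radius given by \eqref{pig} for an integer $n'$ much larger than $4^nR_0^2/\eps$. Only finitely many radii can occur, so one smallness condition on $\alpha$ covers them all.
\end{proof}

\section{The free energy balance}\label{Free}

At a point $(t,x)$ we write $\E\varphi=\rho^{-1}\int\varphi f\md v$ and $\sd=\E|r|^2$, so that $D=\int\rho\,\sd\md x$. With the notation of Lemma \ref{GCI}, let
\[
Y=\rho\,\E[(r\cdot\nabla)\zeta],\qquad Y_j=\rho\,\E(v_j\zeta),\quad0\le j\le d .
\]
Multiplying \eqref{kin} by $\zeta$ and integrating in $v$ gives, with $\partial_0=\partial_t$ and $\partial_j=\partial_{x_j}$,
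\begin{equation}\label{div}
Y=-\sum_{j=0}^d\partial_jY_j .
\end{equation}

\begin{lemma}\label{Point}
There is $R_0\ge10$ with the following property. For $|c|\le5$ put
\[
\sg=(|u|^2+|c|^2)|u-c|^2\ \text{ if }|u|\le R_0,\qquad\sg=\E\jv^4\ \text{ if }|u|>R_0 .
\]
Then, for small $\alpha$,
\begin{align}
(u-c)\cdot(\E r-\kappa\nabla\Psi(c))&\ge\frac\alpha{48}\sg-\frac\sd4-C\sqrt\alpha\,(\sd+\alpha\sg)+(u_{R_0}-c)\cdot\frac Y\rho\notag\\
&\qquad-C\alpha(\sigma_0-\sigma)_+\mathbf 1_{|c|<5}|u-c|^2,\label{p1}\\
|Y|&\le C\rho\big(\alpha\sqrt\sd+\sqrt\alpha\,(\sd+\alpha\sg)\big),\label{p2}\\
|Y_j-\rho\,y_j(c)|&\le C\rho\big(\alpha\sqrt\sd+\alpha\sqrt\sg+\sd+\alpha\sg\big).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Large mean velocities.} Integrations by parts give $\E r=\E\nabla V$ and
\[
\E(r\cdot\nabla V)=\E\big[-\sigma\Delta V+(v-u)\cdot\nabla V+|\nabla V|^2\big].
\]
Since $r\cdot\nabla V-|\nabla V|^2\le|r|^2/4$, we obtain, for all $u$ and all $\sigma\in(0,1]$,
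\begin{equation}\label{crude}
(u-c)\cdot\E r\ge-\frac\sd4+\E\big[(v-c)\cdot\nabla V-\sigma\Delta V\big]\ge-\frac\sd4+\alpha\,\E\big(\jv^4-C\jv^3\big).
\end{equation}
We have $|\nabla\Psi(c)|\le C\alpha$ and $|u|\,\E\jv^3\le\E\jv^4$. So we can fix $R_0$ such that the left-hand side of \eqref{p1} is at least $\alpha\sg/2-\sd/4$ when $|u|>R_0$. In this region Lemma \ref{GCI} gives $|Y|\le C\alpha\rho\sqrt{\sd\sg}$ and $|Y_j|+\rho|y_j(c)|\le C\alpha\rho\,\sg$. Since $\alpha\sqrt{\sd\sg}\le\sqrt\alpha(\sd+\alpha\sg)$, the three claims hold there.

\emph{Bounded mean velocities.} Let $|u|\le R_0$ and $p=\sqrt{f/\rho}-\sqrt{M_u}$. By \eqref{coer} and \eqref{hell}, $\|\jv p\|^2\le C\sd$. We write $f/\rho-M_u=2p\sqrt{M_u}+p^2$ and use the bounds of Lemma \ref{GCI}. This gives
\begin{gather*}
|(\E-\E_u)\nabla\zeta|\le C\alpha(\sqrt\sd+\sd),\qquad|(\E-\E_u)(v_j\zeta)|\le C(\alpha\sqrt\sd+\sd),\\
\E|\nabla\zeta|^2\le2\E_u|\nabla\zeta|^2+2\|p\nabla\zeta\|^2\le C(\alpha^2+\alpha\sd).
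\end{gather*}
The third bound implies \eqref{p2}. The second, together with \eqref{yj}, implies \eqref{p3}.

Next we integrate the equation of $F$ against $f/\rho$ and against $M_u$:
\[
\E[(r\cdot\nabla)F]=u-\E[(u\cdot\nabla)F],\qquad0=\E_uv-\E_u[(u\cdot\nabla)F].
\]
We subtract these identities and use $v=\kappa F+\zeta$. The result is the exact formula
\[
\E r=\kappa\nabla\Psi(u)+(\E-\E_u)[(u\cdot\nabla)\zeta]+\frac Y\rho .
\]
The product of the middle term with $u-c$ is bounded by $C\alpha(\sqrt{\sg\sd}+\sd)$. For the first term we use \eqref{mono}. If $|c|=5$, then $(\gamma_0-1)|u-c|^2\le\alpha\sg/24$. If $|c|<5$, we use $\gamma_0-1\le C\alpha(\sigma_0-\sigma)_+$. This proves \eqref{p1}.
\end{proof}

Let $\varrho\in\{0,5\}$, and let $c(t)$ be the projection of $\bar u(t)$ on the ball of radius $\varrho$. Since $\bar u'=-\iint fr$, we have $|c'|^2\le|\bar u'|^2\le D$. With this choice of $c$, put
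\[
\cF=\iint(\sigma f\log f+\Phi_cf),\qquad\cG=\int\rho\,\sg\md x,\qquad\cJ=D+\cG+P+\int\rho|u-c|^2\md x .
\]
We denote by $I^\circ$ the set of times within distance $\ell+1$ of an endpoint of $I$.

\begin{pro}\label{Hthm}
There is $\ell\ge1$ such that, for small $\alpha$ and all $I=[t_1,t_2]$ with $t_1\ge\ell+2$,
\[
\cF(t_2)-\cF(t_1)+\int_I\Big(\frac D2+\frac{\alpha\cG}{100}\Big)\md t\le C\alpha(\sigma_0-\sigma)_+\int_I\mathbf 1_{|c|<5}\int\rho|u-c|^2\md x\md t+C\int_{I^\circ}\cJ\md t .
\]
\end{pro}

\begin{proof}
We have $c'\cdot(c-\bar u)=0$ almost everywhere, so
\begin{equation}\label{dF}
\cF'=-D-\int\rho\,(u-c)\cdot\E r\md x .
\end{equation}
Moreover $\int\rho(u-c)\cdot\nabla\Psi(c)\md x=(\bar u-c)\cdot\nabla\Psi(c)\ge0$. Indeed this quantity vanishes unless $|c|=5$, and in that case both vectors are nonnegative multiples of $c$. In view of \eqref{p1}, it remains to estimate $\iint b\cdot Y\md x\md t$, where $b=\mathbf 1_I(t)(u_{R_0}-c)$.

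Put $\bD=\int_{I^+}D\md t$, $\bG=\int_{I^+}\cG\md t$ and
\[
\bO=\sup_{|h|\le\ell}\Big\{\int_{I'}\!\int\rho|\delta_hb|^2+\int_I\!\int\big((\delta_h\sqrt\rho)^2+\rho|\delta_hc|^2\big)\Big\}.
\]
We have $\int_I|\delta_hc|^2\le\ell^2\bD$. When both times involved in $\delta_hb$ lie in $I$, we have $|\delta_hb|\le|\delta_hu_{R_0}|+|\delta_hc|$. When only one does, both lie in $I^\circ$, and we use $|b|\le\min\{C,|u-c|\}$ and $\rho\le2\rho^h+2(\delta_h\sqrt\rho)^2$. So Proposition \ref{KornPro} gives
\begin{equation}\label{O}
\bO\le C_{\eps,\ell}\,\bD+C\eps\bG+C_{\eps,\ell}\int_{I^\circ}\cJ\md t .
\end{equation}

Let $U=\eta*b$, where $\eta$ is a standard mollifier of radius $\ell$ in $(t,x)$. With constants independent of $\ell$,
\[
|U|\le C,\qquad|\nabla_{t,x}U|\le\frac C\ell,\qquad\iint\rho\big(|U-b|^2+|\nabla_{t,x}U|^2\big)\le C\bO .
\]
By \eqref{div},
\[
\iint b\cdot Y=\iint(b-U)\cdot Y+\sum_j\iint\partial_jU\cdot\big(Y_j-\rho y_j(c)\big)-\sum_j\iint b\cdot\partial_j\eta*\big(\rho y_j(c)\big).
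\]
By \eqref{p2}, the first term is bounded by $C\alpha\sqrt{\bO\bD}+C\sqrt\alpha(\bD+\alpha\bG)$. By \eqref{p3}, the second is bounded by $C\alpha\sqrt{\bO}(\sqrt\bD+\sqrt\bG)+C\ell^{-1}(\bD+\alpha\bG)$.

Since $\partial_j\eta$ has mean zero, the third term is bounded by $C\sup_{j,\,|h|\le\ell}\iint|b|\,|\delta_h(\rho y_j(c))|$. By \eqref{yj},
\[
|\delta_h(\rho y_j(c))|\le C\alpha|c|\,|\delta_h\rho|+C\alpha\rho^h\big(|c||\delta_hc|+|\delta_hc|^2\big).
\]
Now $|b||c|\le C\sqrt\sg$, $|\delta_h\rho|\le2\sqrt\rho\,|\delta_h\sqrt\rho|+(\delta_h\sqrt\rho)^2$ and $\rho^h\le2\rho+2(\delta_h\sqrt\rho)^2$. So the third term is bounded by $C\alpha(\sqrt{\bG\bO}+\bO)$. Altogether,
\[
\Big|\iint b\cdot Y\Big|\le C\Big(\sqrt\alpha+\frac1\ell\Big)(\bD+\alpha\bG)+C\alpha\ell\,\bO .
\]

We choose $\ell$ large, then $\eps=\ell^{-2}$ in \eqref{O}, and finally $\alpha$ small. The right-hand side is then at most $(\bD+\alpha\bG)/200+C\int_{I^\circ}\cJ$. The claim follows from \eqref{dF} and \eqref{p1}, because $I^+\setminus I\subset I^\circ$.
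\end{proof}

\section{The phase transition}\label{Proofs}

For Theorem \ref{Main1} we take $\sigma_*=1/(2d+4)$. For Theorem \ref{Main2} we may assume $\sigma_*\le1/(2d+4)$. By Proposition \ref{Reg}, $\cF$ and $\cJ$ are bounded for $t\ge1$, independently of the solution. Unless stated otherwise, constants may now depend on $\alpha,\sigma,L$, but not on the solution.

\begin{lemma}\label{Lyap}
Assume the hypotheses of Theorem \ref{Main1}.1 or of Theorem \ref{Main2}. If $\sigma\le1$, take $\varrho=5$. If $\sigma>1$, take $\varrho=0$ and omit $\cG$ from $\cJ$. Then
\begin{equation}\label{lyap}
\cF(t_2)+\nu\int_I\cJ\md t\le\cF(t_1)+C\int_{I^\circ}\cJ\md t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma\le1$. If $|c|<5$, then $c=\bar u$ and $\int\rho|u-c|^2\le P$. If $|c|=5$, then $\int\rho|u-c|^2\le\cG$. The first term on the right in Proposition \ref{Hthm} vanishes for $\sigma\ge\sigma_0$. For $\sigma<\sigma_0$, Proposition \ref{KornPro} bounds it by
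\[
C\alpha(1+\Lambda)\Big(C_\eps\bD+\eps\bG+C_\eps\int_{I^\circ}\cJ\md t\Big),
\]
with constants independent of $L$ and $\alpha$. We absorb the first two terms by choosing $\eps$, and then $\alpha$, small in terms of $d,\sigma_*,\Lambda$. This proves \eqref{lyap} with $D+\cG$ in place of $\cJ$ on the left. Proposition \ref{KornPro} then controls $\int_IP$ as well.

Let $\sigma>1$ and put $r_0=r+u=\sigma\nabla_v\log(f/M_0)$. The function
\[
\tau(v)=\int_0^\infty e^{-(1-\alpha+\alpha|v|^2)s-\alpha\sigma s^2}\md s
\]
solves $-\sigma\nabla\tau+\tau\nabla\Phi_0=v$, so that $u=\E(\tau r_0)$. By H\"older's inequality, $\tau\le\tau_0:=(\pi/4\sigma)^{\alpha/2}<1$. Hence $|u|^2\le\tau_0^2\,\E|r_0|^2$, and
\[
\cF'=-\iint f\,r_0\cdot(r_0-u)\le-(1-\tau_0)\iint f|r_0|^2\le-\nu e_0 .
\]
Lemmas \ref{Comp} and \ref{Space} apply with $R=0$, by the last sentence of Lemma \ref{Small}. Since $\cJ\le2e_0+(1+L^2)K$, we obtain \eqref{lyap}.
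\end{proof}

\begin{proof}[Proof (of Theorems \ref{Main1}.1 and \ref{Main2}.1)]
The logarithmic Sobolev inequality gives
\[
H(f|M_{\bar u})\le C(D+P)+\int\rho\log\rho\md x .
\]
Since $\rho$ is bounded, the last integral is at most $C\int(\sqrt\rho-1)^2\le C\|\phi-\bar\phi\|^2$. We also have $\nabla\Psi(\bar u)=\iint v(f-M_{\bar u})$, which is bounded by $C\|\phi-\sqrt{M_{\bar u}}\|\le CH(f|M_{\bar u})^{1/2}$. Finally $\cF=\sigma H(f|M_{\bar u})+\Psi(\bar u)+|\bar u-c|^2/2$. Therefore, for $t\ge1$,
\begin{equation}\label{ctrl}
0\le\cF-\Psi(\bar u)\le C\cJ,\qquad\|f-M_{\bar u}\|_{L^1}^2+|\nabla\Psi(\bar u)|^2+|\bar u'|^2\le C\cJ .
\end{equation}

By \eqref{lyap}, the function $\mathcal Y(t)=\int_t^\infty\cJ\md s$ is bounded for $t\ge1$. The functions $\|f-M_{\bar u}\|_{L^1}$ and $\nabla\Psi(\bar u)$ are Lipschitz in time and square integrable, so they tend to zero. Thus $\bar u$ approaches either the origin or the sphere $|c|=l(\sigma)$. For $\sigma\ge\sigma_0$ we conclude that $f\to M_0$ in $L^1$, and hence in $\cS$.

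Let $\sigma\ne\sigma_0$, and let $\Psi_\infty$ be the limit of $\Psi(\bar u)$. By Proposition \ref{Crit},
\begin{equation}\label{PL}
\Psi(\bar u)-\Psi_\infty\le C|\nabla\Psi(\bar u)|^2
\end{equation}
for large $t$. If $\sigma>\sigma_0$, or if $\bar u$ approaches the sphere, this follows from nondegeneracy. If $\sigma<\sigma_0$ and $\bar u\to0$, then \eqref{PL} even holds for all $t\ge1$, because $\Psi\le\Psi(0)$ in a neighbourhood of the whole critical set.

We let $t_2\to\infty$ in \eqref{lyap} and use \eqref{ctrl} and \eqref{PL}. This gives
\[
\mathcal Y(t)\le C\cJ(t)+C\int_{|s-t|\le\ell+1}\cJ\md s .
\]
Averaging over a unit interval of times, we find
\[
\mathcal Y(t+\ell+2)\le C\big(\mathcal Y(t-\ell-1)-\mathcal Y(t+\ell+2)\big).
\]
So $\mathcal Y$ decays exponentially. By \eqref{ctrl}, $\bar u$ converges exponentially to a critical point of $\Psi$, and the Lipschitz function $\|f-M_{\bar u}\|_{L^1}$ decays exponentially. Interpolation with the bounds of Proposition \ref{Reg} gives the same in every seminorm of $\cS$. For the solutions converging to $M_0$, neither the rate nor the prefactor depends on the solution.
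\end{proof}

\begin{proof}[Proof (of Theorem \ref{Main1}.2)]
Take $\varrho=0$, so that $c=0$ and $\cG\ge\int\rho|u|^4$. Let $m$ be the upper limit in the statement; it is finite by Proposition \ref{Reg}. For $\sigma\ge\sigma_*$, we divide the inequality of Proposition \ref{Hthm} by $\alpha t_2$ and let $t_2\to\infty$. The bounded terms disappear, and the Cauchy-Schwarz inequality gives $m\le C(\sigma_0-\sigma)\sqrt m$, with $C=C(d)$.

For $\sigma<\sigma_*$, the relations \eqref{dF} and \eqref{crude} give $\cF'\le\alpha(C-\frac12\iint\jv^4f)$, with $C=C(d)$. Hence $m\le2C$, while $\sigma_0-\sigma\ge1/(4d+8)$ for small $\alpha$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{Main2}.2)]
\emph{1. Analytic dependence on the datum.} Let $X$ be the Hilbert space with norm $\|g\|_X^2=\sum_{|\beta|\le d}\|\jv^{d+2}\partial_x^\beta g\|^2$. The weight $\varphi=\jv^{2d+4}$ satisfies
\[
\sigma\Delta\varphi+\varphi\Delta\Phi_0-\nabla\varphi\cdot\nabla\Phi_0\le(C-\nu\jv^2)\varphi .
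\]
So the linear equation $Tg=\Divv(\sigma\nabla_vg+g\nabla\Phi_0+G)$ obeys, for $t\le1$,
\begin{equation}\label{en}
\|g(t)\|_X^2+\int_0^t\big(\|\nabla_vg\|_X^2+\|\jv g\|_X^2\big)\md s\le C\|g(0)\|_X^2+C\int_0^t\|G\|_X^2\md s .
\end{equation}
It is well posed in this class. Solutions are limits of solutions of Dirichlet problems on $|v|<n$, and the bound on $\jv g$ allows us to remove a cutoff in $v$ from the energy identity.

Since $H^d(\T)$ is an algebra, the map $f\mapsto uf$ is real analytic from the open set $\{f\in X:\min\rho>0\}$ to $X^d$. By \eqref{en}, the contraction principle and the implicit function theorem, \eqref{kin} defines a local semiflow on this set which is analytic in the datum. By Proposition \ref{Reg}, a weak solution with datum in $\cP$ is a global orbit of this semiflow. In particular it is unique, and the time $t$ map is analytic near each point of $\cP$.

Let $\mathcal B\subset\cP$ be the set of data leading to $M_0$. We have proved that, for some fixed $C$ and $\lambda>0$,
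\begin{equation}\label{basin}
\mathcal B=\{f_0\in\cP:\ \|f(t)-M_0\|_X\le Ce^{-\lambda t}\text{ for all }t\ge1\}.
\end{equation}
Hence $\mathcal B$ is closed.

\emph{2. A strong stable manifold.} Let $\mathcal T$ be the time one map. We claim that its derivative at $M_0$ is compact. Consider solutions $g_n$ of the linearized equation with data bounded in $X$. By \eqref{en}, there are times $t_n\in[1/2,1]$ at which $\|\jv g_n(t_n)\|_X$ is bounded. For any cutoff $\chi(v)$ and $|\beta|\le d$, we have $\cK(\chi\partial_x^\beta g_n)=\Divv G_n+G_n'$, with $G_n,G_n'$ bounded in $L^\infty(0,1;L^2)$. By \eqref{kolm}, $\chi\partial_x^\beta g_n(t_n)$ is bounded in $H^{1/4}$. So $g_n(t_n)$ is relatively compact in $X$. By the strong continuity of the linearized semigroup, so is $g_n(1)$.

We can thus pick $\vartheta\in(e^{-\lambda},1)$ such that the circle of radius $\vartheta$ avoids the spectrum of $D\mathcal T(M_0)$. Let $\Pi$ be the spectral projection for the inside of this circle. Following Irwin \cite{Ir}, we consider the space $\mathbf X$ of sequences $(p_n)_{n\ge0}$ with finite norm $\sup_n\vartheta^{-n}\|p_n\|_X$, and the map
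\[
(p_n)\longmapsto\Big(\Pi p_0,\ \big(M_0+p_{n+1}-\mathcal T(M_0+p_n)\big)_{n\ge0}\Big)\in\Pi X\times\mathbf X .
\]
It is analytic near $0$. Its derivative at $0$ is invertible: one sums forward on the range of $\Pi$ and backward on its kernel. The inverse function theorem gives $\delta>0$ and an analytic map $\Theta$, from a neighbourhood of $0$ in $\Pi X$ to $X$, with two properties. First, the orbit of every point $M_0+\Theta(q)$ converges to $M_0$. Second, every orbit $(M_0+p_n)$ with $\|(p_n)\|_{\mathbf X}<\delta$ satisfies $p_0=\Theta(\Pi p_0)$.

\emph{3. Segments.} Let $f^s$, $s\in[0,1]$, be the solutions issued from a segment of $\cP$, and let $\Sigma=\{s:f^s(0)\in\mathcal B\}$. This set is closed. Fix $t\ge1$ with $Ce^{-\lambda t}<\delta$, and put $p(s)=f^s(t)-M_0$. By \eqref{basin}, the function $p(s)-\Theta(\Pi p(s))$ is defined and analytic near $\Sigma$, and it vanishes on $\Sigma$.

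This function therefore vanishes near every accumulation point of $\Sigma$, and by the first property of $\Theta$ such a point is interior to $\Sigma$. So the set of accumulation points is both open and closed in $[0,1]$. It follows that $\Sigma$ is either finite or equal to $[0,1]$. Any datum in $\cP$ is joined by a segment to the flock $M_{l(\sigma)e_1}\notin\mathcal B$. Hence $\cP\setminus\mathcal B$ is dense.
\end{proof}

\section{Examples}\label{Ex}

\emph{Flocks.} Let $\sigma_*\le\sigma<\sigma_0$. By \eqref{exp}, we have $\gamma_0-1=\alpha(d+2+O(\alpha))(\sigma_0-\sigma)$, and $\gamma_0-\gamma(\sigma,l)=\alpha(1+O(\alpha))l^2$ for $l\le5$. Hence
\[
l(\sigma)^2=(d+2+O(\alpha))(\sigma_0-\sigma).
\]
The flocks thus attain the bound of Theorem \ref{Main1}.2, up to a factor depending only on $d$.

\medskip\noindent
\emph{Bands in the fluid scaling.} Put the factor $1/\eps$ of \cite{BC} in front of the right-hand side of \eqref{kin}, on the unit torus. After rescaling $t$ and $x$, this is \eqref{kin} with $L=1/\eps$. So Theorem \ref{Main1} holds for all $\eps$, with the same $\alpha_0$ and $C_0$. For $\sigma\ge\sigma_0$ there is no steady state, travelling band or time periodic solution other than $M_0$. For $\sigma<\sigma_0$, every steady state and every travelling band satisfies $\int\rho|u|^4\md x\le C_0(\sigma_0-\sigma)^2$.

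\medskip\noindent
\emph{Symmetric data.} Under the hypotheses of Theorem \ref{Main2}, let $f_0\in\cP$ satisfy $f_0(-x,-v)=f_0(x,v)$. The symmetry is preserved, so $\bar u=0$ and the solution converges to $M_0$. The exceptional set is therefore not empty. By Theorem \ref{Main2}.2, the datum $(1-s)f_0+sM_{l(\sigma)\Omega}$ leads to a flock for every sufficiently small $s>0$.

\end{document}
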